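# A maximum-principle proof of global solvability and exponential convergence for a singular quasilinear SPDE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Funaki and Xie proved that the equation $\partial_t v=\Delta\varphi(v)+\nabla(\varphi(v)\xi)$ on the circle, with a rough spatial noise $\xi$, has a global paracontrolled solution. Under a smallness condition on $\xi$, they also proved exponential convergence to a stationary state. We obtain both conclusions from one two-point maximum principle with an explicit barrier. The proof removes the smallness condition, covers the whole regularity range of the local theory, and gives an explicit rate.

## 1. The result

### Setting

Let $\mathbb T=\mathbb R/\mathbb Z$ and $C^s=B^s_{\infty,\infty}(\mathbb T)$. Fix $\alpha\in(\frac43,\frac32)$ and put $\kappa=\alpha-1$. For a periodic function $f$ on $\mathbb R$, write
$$[f]=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\kappa},\qquad \|f\|_\kappa=\|f\|_\infty+[f].$$
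The norms of $C^{\alpha-1}$ and $C^\alpha$ are equivalent to $\|f\|_\kappa$ and $\|f\|_\infty+\|f_x\|_\kappa$, respectively.

Let $\xi\in C^{\alpha-2}$, for example a sample of spatial white noise. Let $\varphi\in C^4(\mathbb R)$ satisfy $0<c_-\le\varphi'\le c_+$, and put $\psi=\varphi^{-1}$. We study
$$v_t=\big(\varphi(v)_x+\varphi(v)\xi\big)_x,\qquad v(0)=v_0\in C^{\alpha-1}.\tag{1}$$
This equation arises from zero-range particles in a Sinai-type environment [LPSX].

We use the notion of solution of [FX]. Put $m=\int_{\mathbb T}v_0$ and let $u_0$ be any primitive of $v_0-m$. Then $v=m+u_x$, where $u$ is the paracontrolled solution, in the sense of [FHSX], of
$$u_t=a(u_x)u_{xx}+g(u_x)\xi\tag{2}$$
with $a=\varphi'(m+\cdot)$, $g=\varphi(m+\cdot)$ and $u(0)=u_0$. Unbounded coefficients are cut off outside the range of $u_x$, and local solutions are continued by restarting.

Let $\eta\in C^\kappa([0,1])$ be the primitive of $\xi$ with $\eta(0)=0$. Following [FX], define
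$$\mu=\frac{e^{\eta(1)}-1}{\int_0^1e^{\eta}},\qquad \theta(x)=e^{-\eta(x)}\Big(1+\mu\int_0^xe^{\eta}\Big).\tag{3}$$
The bracket moves monotonically from $1$ to $e^{\eta(1)}$. So $\theta>0$ and $\theta(0)=\theta(1)$, and $\theta\in C^\kappa(\mathbb T)$. If $\xi$ is smooth, then $\theta$ is smooth and
$$\theta_x+\xi\theta=\mu.\tag{4}$$
Let $z$ be the unique real number with $\int_{\mathbb T}\psi(z\theta)=m$, and set
$$\bar v=\psi(z\theta),\qquad \bar u(x)=\int_0^x(\bar v-m).$$
Finally, set
$$\ell=\int_0^1\frac{dx}{\theta},\qquad \lambda=\frac{\kappa(1-\kappa)\,c_-\,e^{-2|\mu|\ell}}{\ell^2\,\|\theta\|_\infty^2}.\tag{5}$$

**Theorem.** *Let $\alpha\in(\frac43,\frac32)$, $\xi\in C^{\alpha-2}$ and $v_0\in C^{\alpha-1}$. The paracontrolled solution of (1) exists for all time, and*
$$\|v(t)-\bar v\|_{C^{\alpha-1}}\le Ce^{-\lambda t}\qquad(t\ge0).\tag{6}$$
*Moreover, there is $b\in\mathbb R$ such that*
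$$\|u(t)-\bar u-z\mu t-b\|_{C^\alpha}\le Ce^{-\lambda t}\qquad(t\ge0).\tag{7}$$
*The constant $C$ depends only on $\alpha,\varphi,\xi$ and a bound for $\|v_0\|_\kappa$. The function $\bar v$ is the unique stationary solution of mass $m$.*

### Previous results and what is new

Funaki, Hoshino, Sethuraman and Xie [FHSX] proved local well-posedness of (2), with continuity in the noise for a fixed initial value.

The best global result known to me is that of Funaki and Xie [FX, Theorems 1.1 and 1.2]. For $\alpha\in(\frac{13}9,\frac32)$ they prove global existence. When $|\mu|$ is also sufficiently small, they prove (6) with some positive rate, and boundedness of $u(t)-z\mu t$ in $C^\alpha$ for $m=0$. The theorem above contains both of their theorems. The range $\alpha\le\frac{13}9$, convergence for arbitrary $\mu$, and the convergence (7) go beyond them.

The main contribution is the proof. In [FX] one estimates the Dirichlet energy of $f=\varphi(v)/\theta$, using an energy inequality and a weighted Poincaré inequality. This energy can be infinite initially, so their proof also needs:

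* an initial-layer lemma, to reach finite energy;
* specially prepared approximate initial data, and lower semicontinuity of the energy;
* joint continuity of the paracontrolled solution in the noise, the initial value and the mass. This occupies Section 3 of [FX] and causes the restriction $\alpha>\frac{13}9$.

We use none of these steps and no energy estimate. We estimate the Hölder seminorm of $f$ directly (Lemma 1). It is finite at time zero, it controls the local existence time, and its decay gives (6). The passage to rough noise then needs only the ordinary comparison principle (Lemma 3). The continuity theorem of [FX] for general coefficients $a,g$ is neither used nor reproved.

The substitution $f=\varphi(v)/\theta$ is from [FX]. Their Remark 2.1 notes that $f$ obeys the ordinary maximum principle and suggests this as another route to global existence. That principle by itself gives neither a Hölder bound nor decay. Doubling the space variable is Kruzhkov's method [K], used here in the periodic form of Andrews and Clutterbuck [AC]. Concave power barriers are familiar from Ishii and Lions [IL]. For $\mu=0$, our change of space variable is the classical scale function of a one-dimensional diffusion.

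## 2. The local theory

Our only input about paracontrolled solutions is the local theorem that constructs them, which is also the starting point of [FX]. It holds for general $a,g$ and gives no long-time information.

Let $\xi_n=\rho_{1/n}*\xi$, where $\rho_\varepsilon$ is a standard smooth, nonnegative mollifier. For smooth noise, call a solution $v$ of (1) *classical* if it is continuous up to the initial time and $C^{1,2}$ afterwards. Call a solution $u$ of (2) classical if both $u$ and $u_x$ have this regularity.

**Local theorem** ([FHSX, Theorems 1.1 and 3.1]). *Let $a,g\in C_b^3(\mathbb R)$ with $\inf a>0$, and let $R>0$. There is $T>0$ such that the following hold for every $w\in C^\alpha$ with $\|w_x\|_\kappa\le R$.*

* **(L1)** *Equation (2) with initial value $w$ has a unique paracontrolled solution $S_tw$ on $[0,T]$. The same holds with $\xi_n$ in place of $\xi$; call that solution $S^n_tw$.*
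* **(L2)** *For fixed $w$, $S^n_tw\to S_tw$ uniformly on $[0,T]\times\mathbb T$.*
* **(L3)** *The solutions $S^n_tw$ are classical.*

The appendix explains how this formulation is read off from [FHSX].

## 3. Estimates for smooth noise

**Lemma 1.** *Let $\ell>0$ and $\mu\in\mathbb R$. Let $F(t,y)$ be continuous on $[0,\tau]\times\mathbb R$, $\ell$-periodic in $y$, and $C^{1,2}$ for $t>0$. Suppose that*
$$F_t=A(t,y)\,(F_{yy}+\mu F_y),\qquad A\ge A_0>0.$$
*Then, with $\lambda=\kappa(1-\kappa)A_0\,\ell^{-2}e^{-2|\mu|\ell}$,*
$$[F(t)]\le e^{|\mu|\ell}e^{-\lambda t}\,[F(0)].$$

*Proof.* Take any $M>e^{|\mu|\ell}[F(0)]$ and define
$$h(r)=\int_0^re^{-|\mu|s}\,ds,\qquad W(t,r)=Me^{-\lambda t}h(r)^\kappa .$$
For $0<r\le\ell$ we have $e^{-|\mu|\ell}r\le h\le r$, $h'\ge e^{-|\mu|\ell}$ and $h''=-|\mu|h'$. Since $W_r>0$,
$$W_{rr}\pm\mu W_r\le W_{rr}+|\mu|W_r=-\kappa(1-\kappa)\Big(\frac{h'}h\Big)^2W\le-\frac{\lambda}{A_0}W.\tag{8}$$

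On the set $0\le t\le\tau$, $0\le q-p\le\ell$, consider
$$Z(t,p,q)=F(t,q)-F(t,p)-W(t,q-p).$$
By periodicity, $Z$ attains its maximum, and $Z\le0$ when $q-p\in\{0,\ell\}$. By the choice of $M$, $Z\le0$ at $t=0$. So a positive maximum would have $t>0$ and $0<q-p<\ell$. At that point,
$$F_y(t,q)=F_y(t,p)=W_r,\qquad F_{yy}(t,q)\le W_{rr},\qquad -F_{yy}(t,p)\le W_{rr}.$$
The equation and (8) then give the contradiction
$$0\le Z_t\le A(t,q)(W_{rr}+\mu W_r)+A(t,p)(W_{rr}-\mu W_r)+\lambda W\le-\lambda W<0.$$

Hence $Z\le0$. The same argument applies to $-F$, so
$$|F(t,q)-F(t,p)|\le Me^{-\lambda t}|q-p|^\kappa$$
for $|q-p|\le\ell$, and then for all $p,q$ by periodicity. Let $M\downarrow e^{|\mu|\ell}[F(0)]$. ∎

**Proposition 2.** *Let $\xi$ be smooth and let $v$ be a classical solution of (1) on $[0,\tau]$. Suppose that*
$$\|\theta\|_\kappa+\|1/\theta\|_\kappa+|\mu|+\|v_0\|_\kappa\le K.$$
*There is $C_0=C_0(K,\kappa,\varphi)$ such that, with $\lambda$ as in (5),*
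$$\|\bar v\|_\kappa\le C_0,\qquad \|v(t)-\bar v\|_\kappa\le C_0e^{-\lambda t}\quad(0\le t\le\tau).$$

*Proof.* Constants $C$ in this proof depend only on $K,\kappa,\varphi$. Put
$$f=\frac{\varphi(v)}\theta,\qquad y=Y(x)=\int_0^x\frac{ds}{\theta(s)},\qquad F(t,Y(x))=f(t,x).$$
Then $F$ is $\ell$-periodic and $\partial_y=\theta\partial_x$. By (4),
$$\varphi(v)_x+\varphi(v)\xi=\theta f_x+\mu f=F_y+\mu F.$$
Since $F_t=\varphi'(v)v_t/\theta$, equation (1) becomes
$$F_t=\frac{\varphi'(v)}{\theta^2}\,(F_{yy}+\mu F_y).$$
Apply Lemma 1 with $A_0=c_-/\|\theta\|_\infty^2$. Since $K^{-1}\le Y'\le K$ and $\|f(0)\|_\kappa\le C$, we get $[f(t)]\le Ce^{-\lambda t}$.

Conservation of mass gives $\int_{\mathbb T}\psi(\theta f(t))=m=\int_{\mathbb T}\psi(\theta z)$. As $\psi$ is strictly increasing, $f(t)$ takes the value $z$ somewhere. Therefore
$$|z|\le\|f(0)\|_\infty\le C,\qquad \|f(t)-z\|_\kappa\le2[f(t)]\le Ce^{-\lambda t}.$$
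Finally, $\bar v=\psi(z\theta)$ and
$$v-\bar v=\theta\,(f-z)\int_0^1\psi'\big(z\theta+s\theta(f-z)\big)\,ds.$$
Both claims follow, because $C^\kappa$ is a Banach algebra and $\psi,\psi'$ are Lipschitz on bounded sets. ∎

**Lemma 3.** *Let $u,\tilde u$ be classical solutions of (2) with the same smooth noise and the same coefficients $a>0$ and $g$. Then $\|u(t)-\tilde u(t)\|_\infty$ is nonincreasing.*

*Proof.* Let $\varepsilon>0$. Suppose that $d=u-\tilde u-\varepsilon t$ attains its maximum over $[s,\tau]\times\mathbb T$ at a time later than $s$. At that point $u_x=\tilde u_x$, so the noise terms cancel and
$$0\le d_t=a(u_x)d_{xx}-\varepsilon<0.$$
Thus the maximum is attained at time $s$. Let $\varepsilon\downarrow0$, and then exchange $u$ and $\tilde u$. ∎

## 4. Proof of the theorem

Give the index $n$ to all objects built from $\xi_n$. The initial value and the mass do not depend on $n$.

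Extend $\eta$ to a primitive of $\xi$ on $\mathbb R$. Then $\eta_n=\rho_{1/n}*\eta-(\rho_{1/n}*\eta)(0)$ converges uniformly to $\eta$ and is bounded in $C^\kappa([0,1])$. By (3), $\mu_n\to\mu$, $\theta_n\to\theta$ uniformly, and $\theta_n$ and $1/\theta_n$ are bounded in $C^\kappa$. So Proposition 2 holds with one constant $C_0$ for all $n$, and $\lambda_n\to\lambda$. Strict monotonicity of $r\mapsto\int\psi(r\theta)$ gives $z_n\to z$. Hence $\bar v_n\to\bar v$ and $\bar u_n\to\bar u$ uniformly.

Put $R=2C_0+|m|+\|v_0\|_\kappa$. Modify $a$ and $g$ outside $[-R-1,R+1]$ so that they lie in $C_b^3$ and $a\ge c_-$. Let $T$ be the time given by the local theorem for these coefficients and this $R$.

**Step 1. The smooth problems are global and never reach the cut-off.**

Let $u_n$ be a classical solution of the cut-off equation on some interval $[0,\tau]$, with noise $\xi_n$ and initial value $u_0$. As long as $\|\partial_xu_n\|_\infty\le R+1$, the function $v_n=m+\partial_xu_n$ solves (1) with noise $\xi_n$. Proposition 2 then gives
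$$\|v_n(t)-\bar v_n\|_\kappa\le C_0e^{-\lambda_nt},\qquad \|\partial_xu_n(t)\|_\kappa\le R.\tag{9}$$
By continuity the level $R+1$ is never reached, so (9) holds on all of $[0,\tau]$.

By (L1) and (L3), such a solution exists for $\tau=T$. By (9) we can restart at time $\tau-T/2$, and by Lemma 3 the two solutions agree on their overlap. This extends $u_n$ to $[0,\tau+T/2]$. Hence $u_n$ is global and (9) holds for all $t\ge0$. By Lemma 3, $u_n$ does not depend on how $a$ and $g$ were modified.

**Step 2. Global existence for $\xi$.**

Suppose that, for some $s\ge0$, $u_n(s)$ converges uniformly to a function $w$. By (9) and the Arzelà–Ascoli theorem, $\partial_xu_n(s)\to w_x$ uniformly and $\|w_x\|_\kappa\le R$. Apply Lemma 3 to $u_n(s+t)$ and $S^n_tw$, and then use (L2). Uniformly in $0\le t\le T$,
$$\|u_n(s+t)-S_tw\|_\infty\le\|u_n(s)-w\|_\infty+\|S^n_tw-S_tw\|_\infty\longrightarrow0.\tag{10}$$

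The supposition holds at $s=0$. By induction over $s=0,T,2T,\dots$, the uniform limit $u(t)=\lim_nu_n(t)$ exists for every $t\ge0$. Now (10) applies at every $s$ and gives
$$u(s+t)=S_tu(s)\qquad(s\ge0,\ 0\le t\le T).$$
So $u$ is the paracontrolled solution, and it is global. Since $|u_x|\le R$, the cut-off is never active.

**Step 3. Convergence of $v$.**

By Step 2, $v_n(t)\to v(t)=m+u_x(t)$ uniformly for each $t$. Hölder bounds are preserved under uniform limits, so (9) gives
$$\|v(t)-\bar v\|_\kappa\le C_0e^{-\lambda t}.$$
This proves (6).

**Step 4. Convergence of $u$, and stationarity.**

By (4), $\varphi(\bar v_n)_x+\varphi(\bar v_n)\xi_n=z_n\mu_n$. Thus, for every constant $c$, the function $\bar u_n+z_n\mu_nt+c$ is a classical solution of (2) with noise $\xi_n$. Put
$$D(t)=u(t)-\bar u-z\mu t.$$
Applying Lemma 3 and letting $n\to\infty$, we see that $\|D(t)-c\|_\infty$ is nonincreasing for every $c$.

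Choose $c$ to be the midpoint of the range of $D(s)$. This shows that the range of $D(t)$ lies in that of $D(s)$ for $t\ge s$. These nested compact intervals have a common point $b$. Since $D_x=v-\bar v$,
$$\|D(t)-b\|_\infty\le\|D_x(t)\|_\infty\le C_0e^{-\lambda t}.$$
Together with (6), this proves (7).

If $u_0=\bar u$, then $D(0)=0$ and hence $D\equiv0$. So $\bar v$ is stationary. By (6), it is the only stationary solution of mass $m$. ∎

## Appendix. The formulation of the local theorem

Let $\sigma=\langle\xi,1\rangle$ and $X=(-\Delta)^{-1}(\xi-\sigma)$. Write $\Pi(\cdot,\cdot)$ for the resonant product, $\bar\Pi$ for the modified paraproduct, and $\mathcal L_T^s$ for the parabolic Hölder space of [FHSX]. Fix $\beta\in(\frac13,\alpha-1)$ and $\gamma\in(2\beta+1,\alpha+\beta)$.

In [FHSX], a solution is a fixed point of a map $\Phi$ on pairs $\mathbf u=(u,u')$ with prescribed initial values. Here $u=\bar\Pi_{u'}X+u^\sharp$, and the norm is
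$$\|\mathbf u\|=\|u'\|_{\mathcal L_T^\beta}+\|u^\sharp\|_{\mathcal L_T^\alpha}+\sup_{0<t\le T}t^{(\gamma-\alpha)/2}\|u^\sharp(t)\|_{C^\gamma}.$$
Theorem 3.1 of [FHSX], with its estimates (3.48) and (3.50), gives the following. On the ball of radius $\Lambda$, for $T\le1$ and $\delta=(\alpha+\beta-\gamma)/2$,
$$\|\Phi\mathbf u\|\le K_0+K_1(\Lambda)T^\delta,\qquad \|\Phi\mathbf u_1-\Phi\mathbf u_2\|\le K_1(\Lambda)T^\delta\|\mathbf u_1-\mathbf u_2\|.$$
The constants are uniform on bounded sets of initial values $w\in C^\alpha$ and of enhanced noises $\hat\xi=(\xi,\Pi(X_x,\xi))\in C^{\alpha-2}\times C^{2\alpha-3}$. For $\Lambda\ge2K_0$ and small $T$, the map is a contraction of the ball. For fixed $w$, its fixed point depends continuously on $\hat\xi$.

**(L1).** For smooth $\xi$, the Leibniz rule gives
$$\Pi(X_x,\xi)=\sigma\,\Pi(X_x,1)-\tfrac12\,\partial_x\Pi(X_x,X_x).$$
By Bony's estimate [FHSX, Lemma 2.1], the right side defines a map $C^{\alpha-2}\to C^{2\alpha-3}$ that is Lipschitz on bounded sets, for every $\alpha>1$. So every $\xi$ has a canonical enhancement, which agrees with the limit of smooth enhancements used in [FHSX] and [FX].

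The $\xi_n$ are bounded in $C^{\alpha-2}$, so the $\hat\xi_n$ are bounded too. Equation (2) is invariant under adding constants to $u$, so only a bound on $\|w_x\|_\kappa$ matters. Hence one $T$ serves in (L1).

**(L2).** For every $\alpha'\in(1,\alpha)$ we have $\xi_n\to\xi$ in $C^{\alpha'-2}$, and therefore $\hat\xi_n\to\hat\xi$ at exponent $\alpha'$. Choose $\alpha'$ so close to $\alpha$ that $\beta$ and $\gamma$ remain admissible, and choose $\Lambda$ and $T$ to work for both exponents. The $\alpha$-ball is contained in the $\alpha'$-ball, so the two fixed points coincide. Continuity in $\hat\xi$ at exponent $\alpha'$ gives (L2).

**(L3).** For smooth noise, the fixed-point equation is just (2) expanded in paraproducts. Thus
$$u_t=Pu_{xx}+Q,\qquad P=a(u_x),\quad Q=g(u_x)\xi_n,$$
with $P,Q\in\mathcal L_T^\kappa$. Since the noise is smooth, $u(t)$ is bounded in $C^\gamma$ on $[s,T]$ for each $s>0$. As $\alpha+\gamma>3$, Young's integral estimate gives, uniformly on this interval,
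$$\big(\rho_\varepsilon*(Pu_{xx})-P\,\rho_\varepsilon*u_{xx}\big)(x)=\int\rho_\varepsilon(x-y)\big(P(y)-P(x)\big)\,du_x(y)=O(\varepsilon^{\alpha+\gamma-3}).$$
So $\rho_\varepsilon*u$ solves the same linear equation up to a uniformly vanishing error. The maximum principle identifies $u$ with the classical solution of that linear equation starting from $u(s)$. Two applications of interior Schauder regularity [LSU, Chapters III–IV] give $u,u_x\in C^{1,2}$ for $t>0$.
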